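\documentclass{amsart}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}

\newcommand{\B}{\mathcal{B}}

\begin{document}

\title[Integrality of exceptional surgeries]%
{Integrality of exceptional surgeries beyond alternating knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a hyperbolic homogeneous knot in the 3-sphere has no non-integral exceptional surgery unless it is positive or negative.
This follows from a criterion on state graphs, which also applies to every hyperbolic alternating knot and to many adequate knots.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a knot in $S^3$.
A \textit{Dehn surgery} on $K$ replaces a tubular neighborhood of $K$ by another solid torus.
It is determined by a slope $r=p/q\in\mathbb{Q}\cup\{1/0\}$, and we write $K(r)$ for the resulting manifold.
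The surgery is \textit{trivial} if $r=1/0$ and \textit{integral} if $r\in\mathbb{Z}$.
When $K$ is hyperbolic, Thurston showed that $K(r)$ is hyperbolic for all but finitely many $r$.
The remaining surgeries are called \textit{exceptional}.

Ichihara \cite{I} proved that non-trivial exceptional surgeries on hyperbolic alternating knots are integral.
Ichihara and Masai \cite{IM} later listed all of them, with the help of a computer.
In this paper we prove integrality for a much larger class of knots, described by the states of their diagrams.

We first fix the terminology; see \cite{Oz,FKP} for background.
All diagrams are assumed to have no nugatory crossings.
A \textit{state} $\sigma$ chooses one of the two smoothings, $A$ or $B$, at each crossing.
The \textit{state graph} $G_\sigma$ has a vertex for each of the resulting circles and an edge for each crossing.
Its maximal $2$-connected subgraphs are its \textit{blocks}, and an \textit{end block} is a block containing at most one cut vertex.
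The state is \textit{homogeneously adequate} if $G_\sigma$ has no loops and, in each block, all crossings are smoothed in the same way.
Each block then has \textit{type} $A$ or $B$.
A diagram is \textit{homogeneous} \cite{Cr} if its Seifert state is homogeneously adequate.
It is \textit{adequate} if both its all-$A$ and all-$B$ states are.

A block $H$ is a plane graph whose vertices are drawn as circles, and each of its faces is bounded by a cycle.
The \textit{corner} of a face $f$ at a vertex $v$ is the arc of the circle $v$ between two consecutive edges of $f$.
A corner is \textit{clean} if no further edge of $G_\sigma$ ends on it, from either side.
A face is \textit{clean} if all its corners are.
A \textit{chord} of $f$ is an edge of $H$ which is not on $\partial f$ but joins two vertices of $\partial f$.
In particular, an edge parallel to an edge of $\partial f$ is a chord.

Our main result is the following.

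\begin{Theorem}\label{Thm}
Let $K$ be a hyperbolic knot in $S^3$, and let $\sigma$ be a homogeneously adequate state of a diagram of $K$.
Suppose that $G_\sigma$ has one of the following:
\begin{enumerate}
\item a bipartite block of type $A$ and a bipartite block of type $B$;
\item an end block with at least three vertices;
\item a clean face without chords.
\end{enumerate}
Then every non-trivial exceptional surgery on $K$ is integral.
Moreover, $K(r)$ contains an essential lamination for every $r\neq 1/0$.
\end{Theorem}

A reduced alternating diagram of a hyperbolic knot is prime, and the knot is not a $(2,n)$-torus knot \cite{M1}.
Its all-$A$ graph is therefore a single block with at least three vertices.
So the theorem of \cite{I} is a special case of (2).
Our proof uses neither \cite{I} nor \cite{IM}, and needs no computer.

It is conjectured that Seifert fibered surgeries on hyperbolic knots are always integral; see \cite{Go}.
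By \cite{GL}, this would mean that only the knots of Eudave-Mu\~noz \cite{E} have non-integral exceptional surgeries.
For an arbitrary hyperbolic knot it is known that $|q|\le 8$ \cite{LM}, and even the bound $|q|\le2$ is open; see \cite{I2}.
We do not settle these conjectures.
For homogeneous knots, however, Theorem~\ref{Thm} reduces them to the positive case.

\begin{Corollary}\label{CorH}
Let $K$ be a hyperbolic knot with a homogeneous diagram $D$.
If $K$ has a non-trivial, non-integral exceptional surgery, then all crossings of $D$ have the same sign, and every end block of the Seifert graph of $D$ has exactly two vertices.
\end{Corollary}

\begin{proof}
The Seifert graph is bipartite, and the type of a block records the sign of its crossings.
Apply (1) and (2).
\end{proof}

Positive diagrams must be excepted, as the $(-2,3,7)$-pretzel knot shows; see Subsection~\ref{sharp}.
In the next statement, a \textit{twist} is a maximal row of bigon regions, or a crossing on no bigon region.

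\begin{Corollary}\label{CorA}
Let $K$ be a hyperbolic knot with an adequate diagram $D$.
Suppose that parallel edges of the all-$A$ or the all-$B$ graph always belong to the same twist.
Then every non-trivial exceptional surgery on $K$ is integral.
\end{Corollary}

\begin{proof}
By Euler's formula, $D$ has a region $R$ with two or three sides.
Take a bigon if there is one.
At each crossing on $\partial R$, one smoothing follows $\partial R$ and the other opens $R$.
If the all-$A$ or the all-$B$ state opened $R$ at exactly one crossing, that crossing would be a loop.
Hence one of the two states opens $R$ at all its crossings, and $R$ is a clean face for this state.

If $R$ is a triangle, there are no parallel edges, so (3) holds.
If $R$ is a bigon, the twist containing it consists of all the edges between two vertices.
When this twist has two crossings, (3) holds.
Otherwise Lemma~\ref{resmooth} below turns it into an end block which is a cycle of length at least three, and (2) holds.
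\end{proof}

The proof constructs a branched surface with two meridional cusps.
This strategy goes back to Delman \cite{De} and to Delman and Roberts \cite{DR1}.
Subsection~\ref{credit} describes the closest earlier work and the special cases that it covers.

\section{Proof of Theorem~\ref{Thm}}

We begin with the properties that the branched surface needs.

\begin{Lemma}\label{lam}
Let $K$ be a hyperbolic knot, and let $\B$ be a closed branched surface in $S^3-K$ with the following properties.
\begin{itemize}
\item[(a)] $\B$ has no sink disc and no trivial bubble, and it carries no closed surface.
\item[(b)] The exterior of $\B$ has two components.
One is an essential cusped manifold.
The other is a tubular neighborhood $V$ of $K$ with exactly two cusps, both of them meridians.
\end{itemize}
Then $K(r)$ contains an essential lamination for every $r\ne1/0$, and it is hyperbolic if $r$ is also non-integral.
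\end{Lemma}

We explain the terms, following \cite{GO,Li,Wu2}.
A \textit{cusped manifold} $(N,\gamma)$ is a compact, orientable, irreducible 3-manifold with a system $\gamma$ of disjoint simple closed curves that meets every boundary component.
Call a properly embedded disc \textit{bad} if its boundary crosses $\gamma$ at most once and bounds no disc in $\partial N-\gamma$.
The pair is \textit{essential} if it has no bad disc.

Three sectors meet along an edge of the branch locus, and one of the three angles between them is the cusp.
A \textit{sink disc} is a disc sector which is adjacent to none of the cusps along its boundary.
A \textit{trivial bubble} comes from a complementary ball with one cusp whose two horizontal discs together project injectively, on their interiors, to the branched surface.

We use three results.
Let $\B$ be a branched surface in a closed orientable 3-manifold $Y$.
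Assume that it satisfies (a) and that all components of its exterior are essential.
\begin{itemize}
\item[(i)] $\B$ is an essential branched surface and fully carries an essential lamination \cite[Theorem 1]{Li}.
Hence $Y$ is irreducible and $\pi_1(Y)$ is infinite \cite{GO}.
\item[(ii)] If some component of the exterior is not an $I$-bundle with the cusps as its vertical boundary, then $Y$ is not a small Seifert fibered space \cite{Br1,Br2}; see also \cite[Section 1]{Wu2}.
\item[(iii)] An essential surface $S\subset Y$ can be isotoped to meet some essential splitting $\B'$ of $\B$ in a train track, none of whose complementary regions is a disc with fewer than two cusps \cite[Theorem 2.2]{Wu1}.
\end{itemize}

\begin{proof}[Proof of Lemma~\ref{lam}]
In $K(p/q)$, the region $V$ becomes a solid torus $V'$ whose meridian has intersection number $2|q|$ with the cusps.
It is essential for $q\ne0$, so (i) applies.
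Let $|q|\ge2$.
Then $V'$ is not an $I$-bundle.
By (i), (ii) and geometrization, it remains to exclude an incompressible torus $S\subset K(p/q)$.
We follow the index argument of \cite[Theorem 2.5]{Wu1}.

Arrange $S$ and $\B'$ as in (iii).
Give a surface with $n$ cusps the index $\chi-n/2$.
The complementary regions of the train track have non-positive indices with sum $\chi(S)=0$, so each has index zero.
They are incompressible in the exterior $E'$ of $\B'$, since a disc of $S$ containing components of the track would contain a region of positive index.

The manifold $E'$ is obtained from the exterior of $\B$ by attaching an $I$-bundle along the cusps.
Thus two vertical annuli cut off $V'$ in $E'$.
Push the regions that are parallel into the horizontal boundary into a collar of $\partial E'$.
Isotope the others to meet the two annuli minimally.
Since $E'$ is essential, innermost circle and outermost arc arguments leave only vertical arcs and core circles.
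These cut the regions into pieces, none of which is a disc with fewer than two cusps.
So every piece again has index zero.

A piece in $V'$ is therefore an incompressible annulus or a disc with two cusps.
As $2|q|>2$, it is boundary parallel in $V'$.
Hence $S$ can be isotoped off the core of $V'$.
It is then an essential torus in the exterior of $K$, a contradiction.
\end{proof}

The next two lemmas will verify condition (b).
The first is a version of the theorems of Gabai \cite{Ga1} and Ozawa \cite{Oz} on Murasugi sums.

\begin{Lemma}\label{sum}
A sum of two essential cusped manifolds is essential.
\end{Lemma}

Here a sum is defined as follows.
Suppose that a disc $E$ cuts $(N,\gamma)$ into $N_1$ and $N_2$, and that $\gamma$ divides $\partial E$ into $2n\ge2$ intervals.
Label the intervals alternately $1$ and $2$.
Let $\gamma_i$ be the union of $\gamma\cap\partial N_i$ and the intervals labelled $i$, pushed slightly into $E$.
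Then $(N,\gamma)$ is a \textit{sum} of $(N_1,\gamma_1)$ and $(N_2,\gamma_2)$.

The \textit{exterior} of a spanning surface is the link exterior cut along the surface, with $\gamma$ the cores of the annuli coming from the boundary tori.
For a Murasugi sum along a polygon $P$, the complement of $P$ in the summing sphere is a disc $E$ as above.
So the exterior of a Murasugi sum is a sum of the two exteriors.

\begin{proof}[Proof of Lemma~\ref{sum}]
Suppose there is a bad disc.
Choose one, $Q$, with $|\partial Q\cap\partial E|$ minimal, and remove all circles of $Q\cap E$.
No arc of $Q\cap E$ has both ends in one interval.
Otherwise surgery along an outermost such arc would give two simpler discs, at least one of them bad.

Let $k$ be the number of arcs.
They cut $Q$ into $k+1$ discs, each lying in some $N_i$.
An endpoint of an arc in an interval labelled $i$ gives one intersection with $\gamma_i$, and none with the other curve system.
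So the $k+1$ discs meet their respective systems $\gamma_i$ at most $2k+1$ times in total.
One of them meets its system at most once, and hence its boundary bounds a disc $\Theta\subset\partial N_i-\gamma_i$.

If $k=0$, then $\Theta$ misses $E$, so $Q$ is not bad.
If $k>0$, an outermost arc of $\partial E\cap\Theta$ cuts off a bigon from $\Theta$.
This bigon cannot lie in $E$, since no arc of $Q\cap E$ has both ends in one interval.
So it is a bigon in $\partial N-\gamma$ between $\partial Q$ and $\partial E$, contrary to minimality.
\end{proof}

Now let $H$ be a connected plane graph of type $A$ or $B$.
It determines an alternating diagram with a checkerboard surface $F_H$, made of a disc for each vertex and a half-twisted band for each edge.
Let $(N_H,\gamma_H)$ be the exterior of $F_H$.
We recall its polyhedral description \cite{M2}.

Let $f$ be a face, with edges $c_1,\dots,c_k$ and with the corner at $v_i$ lying between $c_i$ and $c_{i+1}$.
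Number them so that the strand along this corner passes over at $c_i$ and under at $c_{i+1}$.
The face gives a disc $W_f\subset N_H$ with boundary $a_1m_1\cdots a_km_k$.
Here $a_i\subset F_H$ is the cocore of the band $c_i$, and $m_i$ runs on the boundary torus alongside the corner at $v_i$, crossing $\gamma_H$ once.

The discs $W_f$ cut $N_H$ into two balls $\Omega^+$ and $\Omega^-$.
On each boundary sphere, these discs and the arcs of $\gamma_H$ form the dual graph of $H$, with fat vertices.
The arc dual to an edge $c$ is the over-strand at $c$ in $\partial\Omega^+$, and the under-strand in $\partial\Omega^-$.
The complementary regions correspond to the vertices of $H$.
The region $v_i$ is bordered by $a_{i+1}$ in $\partial\Omega^+$ and by $a_i$ in $\partial\Omega^-$.
The balls are glued along $W_f$ so that the over-strand at $c_i$ continues as the under-strand at $c_{i+1}$.

Suppose now that $H$ is a block.
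A \textit{coloring} of $f$ colors each $v_i$ black or white, with no two consecutive vertices white.
An edge of $f$ with two black ends is a \textit{fold}.
The coloring is \textit{admissible} if no chord of $f$ has two black ends.

Along $a_i$, the disc $W_f$ and the two halves of the band $c_i$ make three angles.
We \textit{mark} one of them.
If $c_i$ is not a fold, mark the angle between $W_f$ and the half of the band at the white end of $c_i$.
If $c_i$ is a fold, mark the angle between the two halves, on the side away from $W_f$.

Cut $N_H$ along $W_f$, and reconnect the cut ends of $\gamma_H$ along the marked angles.
Explicitly, at a white vertex $v_i$, join the over-strands at $c_i$ and $c_{i+1}$ along $a_{i+1}$, and join their under-strands along $a_i$.
At a fold $c_i$, join its over-strand to its under-strand along the marked angle.
Denote the result by $(N_f,\gamma_f)$.

\begin{Lemma}\label{block}
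If $H$ is a connected plane graph without loops, then $(N_H,\gamma_H)$ is essential.
If $f$ is an admissibly colored face of a block, then $(N_f,\gamma_f)$ is essential.
\end{Lemma}

\begin{proof}
The first assertion is classical (see \cite{Oz}), and we include the argument.
A single vertex or a single edge gives a ball with one curve.
By Lemma~\ref{sum} we may therefore assume that $H$ is $2$-connected.

Take a bad disc $Q$ meeting the face discs minimally.
If it misses them, then $\partial Q$ either lies in a vertex region, which is a disc, or crosses an arc dual to a loop.
Both are impossible.
Otherwise some outermost subdisc of $Q$ misses $\gamma_H$.
Its boundary consists of an arc in some $W_g$ and an arc in a vertex region.
The face $g$ has only one corner at that vertex.
So the second arc is parallel into $\partial W_g$, and an isotopy reduces the intersection.
This is a contradiction.

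For the second assertion, form a plane graph $H'$ as follows.
Identify all the black vertices across $f$, delete the folds, and merge the two edges of $f$ at each white vertex into one.
By admissibility, $H'$ has no loops.
Its dual is obtained from the dual of $H$ by removing the vertex $f$, deleting the edges dual to folds, and joining the edges dual to $c_i$ and $c_{i+1}$ for each white $v_i$.
We claim that $(N_f,\gamma_f)\cong(N_{H'},\gamma_{H'})$.

The manifold $N_f$ consists of $\Omega^+$ and $\Omega^-$ glued along the discs $W_g$ with $g\ne f$.
At white vertices, the arcs on both spheres have been joined exactly as in the dual of $H'$.
Let $c$ be a fold, and let $g$ be the other face containing it.
Denote the edges and arcs of $g$ by $c'_j,a'_j,m'_j$, with $c=c'_j$.
The marked angle at $c$ lies along $a'_j$.
Thus, up to isotopy, the over-strand and under-strand at $c$ are replaced by the arc $m'_{j-1}a'_jm'_j$ of $\partial W_g$.
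Shrinking this arc to a point, we see that the over-strand at $c'_{j-1}$ continues as the under-strand at $c'_{j+1}$.
This is the gluing rule for $H'$.

Several consecutive folds are treated in the same way.
If all edges of $g$ are folds, then $H$ is a cycle, $H'$ is a point, and $N_f$ is a ball with the single curve $\partial W_g$.
The claim follows, and the first assertion applies to $H'$.
\end{proof}

We next place these pieces in the exterior of $K$.
Let $\sigma$ be a homogeneously adequate state.
Span each state circle by a disc in one of the two balls bounded by the projection sphere.
The ball can be chosen independently for each circle, with the discs kept disjoint.
Adding the half-twisted bands gives a spanning surface $F$ for $K$.

Let $v$ be a cut vertex lying in a block $H$.
From the disc $v$, cut off by an arc each corner of $H$ that is not clean, leaving only the two short ends of that corner.
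Call the remaining polygon $P_{H,v}$.
The surface $F$ is assembled from the surfaces $F_H$ and the discs of the cut vertices, by Murasugi sums along these polygons; compare \cite{Cr,Oz}.
Blocks on the same side of the circle $v$ are attached to the same side of the disc, along disjoint polygons.
Blocks on opposite sides of the circle are attached to opposite sides of the disc.

Thus the exterior $N$ of $F$ is an iterated sum, along disjoint discs, of the $N_H$ and of balls with one curve.
The gluing disc on $\partial N_H$ is one side of $P_{H,v}$, which we call the \textit{back}, extended across the corners that are not clean.
Moving the disc $v$ to the other ball exchanges the back and the front.

To regard $W_f$ as a disc in $N$, we move it off the gluing discs.
Suppose that the corner of $f$ at $v_i$ is not clean.
The arcs $a_i$ and $a_{i+1}$ are attached to opposite sides of the vertex disc.
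Take the one on the front, and slide its endpoint along the corner, together with $m_i$, until it is close to the endpoint of the other.
We say that this arc, and its edge, are \textit{dragged}.
The arc now runs on the front of $P_{H,v_i}$, along the side that cuts off the corner.
Nothing is dragged at a clean corner.
By choosing the balls at its two ends, we can arrange that any one prescribed edge of $f$ is not dragged.

Let $T$ be the boundary of a tubular neighborhood $V$ of $K$, and put $\ell=F\cap T$.
Orient $T$ and $\ell$, and call the left and right sides of $\ell$ in $T$ the sides $+$ and $-$.
At a corner of $f$, the arc $m=m_i$ has two endpoints $z,z'$ on $\ell$.
They bound a \textit{short edge} $s\subset\ell$, oriented from $z$ to $z'$, and $m\cup s$ is a meridian.
We locate the corner on $\ell$ at $s$.
The edges of $f$ whose arcs end at $z$ and $z'$ are the \textit{incoming} and \textit{outgoing} edges of the corner.

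The arc $m$ leaves $z$ on a side $\varepsilon\in\{+,-\}$ and returns to $z'$ on the side $-\varepsilon$.
The sign $\varepsilon$ is unchanged by dragging and by reversing $\ell$, and it is reversed by a reflection.
The local pictures at any two corners of blocks of the same type differ by a rotation, and for blocks of opposite types they are mirror images.
Hence $\varepsilon$ depends only on the type of the block, and the two types have opposite signs.

At a black corner of a colored face we define two \textit{preferred sides}:
\begin{equation}\label{pref}
\begin{array}{c|cc}
 & \text{the edge is not a fold} & \text{the edge is a fold}\\ \hline
\text{incoming} & \varepsilon & -\varepsilon\\
\text{outgoing} & -\varepsilon & \varepsilon
\end{array}
\end{equation}
Given two colored faces, their black corners divide $\ell$ into \textit{segments}.
A segment is \textit{coherent} if the outgoing preferred side at its initial corner equals the incoming preferred side at its terminal corner.

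\begin{Lemma}\label{main}
Let $f_1$ and $f_2$ be admissibly colored faces of different blocks.
Suppose that no fold is dragged, that $f_2$ has a white vertex, and that a coherent segment starts at a black corner $y$ of $f_2$.
Then there is a branched surface satisfying {\rm(a)} and {\rm(b)} of Lemma~\ref{lam}.
\end{Lemma}

\begin{proof}
Write $W_j=W_{f_j}$, and consider the 2-complex $X=T\cup F\cup W_1\cup W_2$.
The curve $\ell$ consists of the short edges and, between them, \textit{long edges}.
The two blocks share at most one vertex, and each face drags at most one arc across it.
So the arcs of $\partial W_1$ and $\partial W_2$ on $F$ cross in at most one point.
If they cross, they are attached to opposite sides of $F$, and neither belongs to a fold.

Three sheets meet along each singular edge of $X$.
At each vertex, four such edges and four complementary chambers meet.
Suppose that one angle is marked along each edge, and that at every vertex the four marked angles form two pairs, each pair lying in one chamber.
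Then $X$ can be smoothed to a branched surface whose cusps are the marked angles.
Indeed, the twelve such markings of a vertex are the twelve standard smoothings; compare \cite[Section 2]{Wu2}.
The arcs $a_i$ are marked already, and the condition holds at their crossing point.
We now mark the remaining edges.

\smallskip
\textit{Step 1: the long edges.}
We assign a side $\pm$ to each segment.
Along every long edge in it, we mark the angle between $F$ and $T$ on that side.
We require that at each black corner, at least one of the two adjacent segments has the preferred side.
If both have, we call the corner a \textit{cusp corner}.

Start by giving each segment the preferred side of its terminal corner.
Then the requirement holds, and $y$ is a cusp corner.

The number of cusp corners is even.
To see this, note that the assigned side changes at a black corner in exactly two situations.
Either it is a cusp corner and its two preferred sides differ, or it is not a cusp corner and they agree.
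By \eqref{pref}, they agree exactly when one of its two edges is a fold and the other is not.
The number of such corners is even, and so is the number of changes around $\ell$.
The assertion follows.

If there are four or more cusp corners, take two consecutive ones other than $y$, and reverse the sides of all segments between them.
These two cease to be cusp corners, and the requirement still holds.
Repeating this, we are left with exactly two cusp corners, one of which is $y$.

\smallskip
\textit{Step 2: the edges $s$ and $m$.}
Consider a corner with $\varepsilon=+$; for $\varepsilon=-$, exchange the signs throughout.
Let $\lambda$ and $\rho$ be the long edges before and after $s$.
Let $a$ and $a'$ be the arcs on $F$ ending at $z$ and $z'$.

We name angles by superscripts.
The superscript $V$ means the angle inside $V$, and $\pm$ means a side of $\ell$.
The superscripts $L$ and $R$ mean the sides of the face disc toward $\lambda$ and toward $\rho$.
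The superscript $O$ means the side of $F$ opposite to the face disc.
The chambers are
\begin{align*}
\text{at } z:\quad&\{\lambda^V,s^V,m^V\},\ \{\lambda^-,s^-,a^O\},\ \{\lambda^+,m^L,a^L\},\ \{s^+,m^R,a^R\},\\
\text{at } z':\quad&\{\rho^V,s^V,m^V\},\ \{\rho^+,s^+,a'^O\},\ \{\rho^-,m^R,a'^R\},\ \{s^-,m^L,a'^L\}.
\end{align*}
At a white corner, the marked angles are $a^R$ and $a'^L$.
At a black corner they are $a^L$ and $a'^R$, with $O$ in place of $L$ or $R$ for a fold.
Thus, by \eqref{pref}, the preferred side for $\lambda$ is the one in the same chamber as the marked angle of $a$.
The same is true of $\rho$ and $a'$.
Mark $s$ and $m$ as follows:
\[
\begin{array}{l|cc}
\text{black, both sides preferred} & s^V & m^V\\
\text{black, only $\lambda$ preferred} & s^+ & m^R\\
\text{black, only $\rho$ preferred} & s^- & m^L\\
\text{white, in a segment with side $+$} & s^+ & m^L\\
\text{white, in a segment with side $-$} & s^- & m^R
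\end{array}
\]
Comparison with the list of chambers shows that, in every row, the marked angles pair up at both $z$ and $z'$.
We obtain a branched surface $\B$.

\smallskip
\textit{Step 3: condition {\rm(b)}.}
The cusps in $V$ are the meridians $m\cup s$ at the two cusp corners.
The rest of the exterior is the manifold $N'$ obtained by cutting $N$ along $W_1$ and $W_2$.
It is connected, since each $W_j$ is non-separating in the exterior of its own block.

The curve $\ell$ and the arcs $m$ cut $T$ into rectangles, one for each long edge.
Near the end of a rectangle at which it meets $m^L$, exactly one of $a^L,a^O,a'^L$ is marked.
The cusp arriving along $\lambda$ follows the boundary of the rectangle and leaves along this angle.
The same holds at an end $m^R$, with $a'^R,a'^O,a^R$.
So within each rectangle, the cusp is isotopic to the core of the rectangle, and it continues along the marked angles exactly as in the definition of $\gamma_f$.

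The discs $W_j$ and the fold arcs avoid the gluing discs.
Hence $N'$, with its cusps, is an iterated sum of $N_{f_1}$, $N_{f_2}$, the exteriors of the other blocks, and balls with one curve.
It is essential by Lemmas~\ref{sum} and~\ref{block}.

\smallskip
\textit{Step 4: condition {\rm(a)}.}
We first show that every sector in $F$ has a long edge on its boundary.
The short edges at the two ends of an arc $a_i$ lie on opposite sides of that arc, because they lie in the two different vertex discs joined by $c_i$.
So a sector bordering a whole arc has a long edge.
A sector bordering half of a crossed arc reaches $\ell$ at the end of that arc.
There it meets a long edge, or else a short edge followed by a whole uncrossed arc.
This proves the assertion.

The cusp along a long edge is adjacent to the sector of $F$ and to the rectangle at that edge.
So no sector in $F\cup T$ is a sink disc.
The disc $W_2$ is adjacent to the cusp along any edge that is not a fold, and $f_2$ has such an edge.
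The face $f_1$ has at least two corners, of which at most one is a cusp corner.
At another corner, $W_1$ is adjacent to the cusp along $m$.
Hence there are no sink discs.
Both sides of $W_1$ face $N'$, so there is no trivial bubble.

Finally, consider the weights of a closed surface carried by $\B$.
The same rectangle lies on both sides of a long edge.
The branch equation there forces the adjacent sector of $F$ to have weight zero.
So all sectors of $F$ have weight zero, and then so do $W_1$ and $W_2$.
The equations along the arcs $m$ now show that the two rectangles at a cusp corner have weight zero, and that the two rectangles at any other corner have equal weights.
All weights therefore vanish.
\end{proof}

It remains to find a coherent segment.
We need two combinatorial lemmas.

\begin{Lemma}\label{face}
Every block has a face with an admissible coloring that has a white vertex and at most one fold.
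\end{Lemma}

\begin{proof}
We find a face $f$ all of whose chords are parallel to one edge $e$ of $\partial f$.
This suffices.
Color $f$ alternately, and if its length is odd, put a single fold on an edge other than $e$.
Then the ends of every chord have different colors.

If no face has a chord, any face will do.
Otherwise, a chord $e$ of a face $f_0$ and a path in $\partial f_0$ together bound a disc $\Delta$ that does not contain $f_0$.
Choose $\Delta$ minimal, and let $f$ be a face in $\Delta$.
A chord of $f$ contained in $\Delta$ would give a smaller such disc, so there is none.
A chord of $f$ outside $\Delta$ has the same ends as $e$.
If there is one, then both ends of $e$ lie on $\partial f$.
Since $e$ is not a chord of $f$, it is an edge of $\partial f$.
\end{proof}

\begin{Lemma}\label{resmooth}
Let $Z$ be a $2$-connected subgraph, with at least two edges, of a block $H$.
Suppose that $Z$ contains every edge joining two of its vertices, and that all faces of $Z$ but one are clean faces of $H$.
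Then changing the smoothings at the crossings of $Z$ gives a homogeneously adequate state.
Its graph is the union of $G_\sigma/Z$ and the planar dual $Z^*$, meeting in one vertex.
The graph $Z^*$ is an end block, of type opposite to that of $H$.
\end{Lemma}

\begin{proof}
The circles of $Z$ are replaced by one circle for each face of $Z$, and the edges of $Z$ become those of $Z^*$.
Every other edge that met a circle of $Z$ now meets the circle of the one remaining face.
This gives the stated graph.
The graph $Z^*$ is $2$-connected and has no loops, and $G_\sigma/Z$ has no loops by hypothesis.
Each block of $G_\sigma/Z$ comes from a single block of $G_\sigma$, so the new state is homogeneously adequate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm}]
By Lemmas~\ref{lam} and~\ref{main}, it is enough to find faces as in Lemma~\ref{main} for some homogeneously adequate state of the diagram.
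Since $K$ is not a $(2,n)$-torus knot, $G_\sigma$ is not a cycle and has more than two vertices.
In particular, if $G_\sigma$ is a single block, then (2) holds.
So in case (3) we may assume that there are at least two blocks.

\smallskip
\textit{Case (1).}
Take a face in each of the two blocks, and color both alternately.
There are no folds, and the colorings are admissible because the blocks are bipartite.
Some segment runs from a black corner of $f_2$ to one of $f_1$.
These corners have opposite signs $\varepsilon$, so the segment is coherent by \eqref{pref}.

\smallskip
\textit{Case (3).}
Let $f_1$ be the clean face without chords.
Choose $f_2$ in another block by Lemma~\ref{face}, and choose the balls so that its fold, if any, is not dragged.
Along $\ell$, some black corner $y$ of $f_2$ is followed by a corner $x$ of $f_1$, with no corner of $f_1$ and no black corner of $f_2$ in between.
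Let $c$ be the incoming edge of $x$.

Consider two colorings of $f_1$.
In the first, every vertex is black.
In the second, only the end of $c$ away from $x$ is white.
Both are admissible, and nothing is dragged.
The edge $c$ is a fold in the first and not in the second, so the incoming preferred sides at $x$ are opposite.
For one of the two colorings, the segment from $y$ to $x$ is coherent.

\smallskip
\textit{Case (2).}
Let $H$ be the end block.
We use induction on its number of edges.
If $H\ne G_\sigma$, let $w$ be the cut vertex in $H$.
If $H=G_\sigma$, choose $w$ so that $H-w$ contains a cycle.
This is possible because $H$ contains a theta graph and has at least three vertices.

Suppose first that $H-w$ is a tree, so that $H\neq G_\sigma$.
This tree has at least one edge.
Every face of $H$ contains $w$.
Coloring $w$ white and the other vertices black is admissible for every face.
The folds are then the edges of the face that lie in the tree.
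They are not dragged, because all corners of $H$ away from $w$ are clean.

Choose $f_2$ in another block, and choose the balls, as in case (3).
Take a black corner $y$ of $f_2$ such that $\ell$ passes through an edge of the tree before it reaches the next black corner of $f_2$.
At the first such passage, $\ell$ leaves a corner $x$ of a face $f$ of $H$.
It arrives at a corner $x'$ of the face $f'\ne f$ on the other side of that edge.

Any black corner of $H$ strictly between $y$ and $x$ has both its edges incident to $w$.
It therefore belongs to a bigon face, and so to neither $f$ nor $f'$.
Thus the segment starting at $y$ ends at $x$ if we take $f_1=f$, and at $x'$ if we take $f_1=f'$.
The incoming edge of $x$ is incident to $w$, while that of $x'$ is a fold.
By \eqref{pref}, one of the two choices makes the segment coherent.

Suppose next that $H-w$ contains a cycle, and let $Z$ be a block of $H-w$ containing one.
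Each component of $H-w$ minus the vertices of $Z$ is attached to $Z$ at only one vertex.
Since $H$ is $2$-connected, each such component is adjacent to $w$.
So all edges of $H$ outside $Z$ lie in the face of $Z$ containing $w$.
No vertex of $Z$ is a cut vertex of $G_\sigma$, and hence Lemma~\ref{resmooth} applies.

If $Z$ is not a cycle, the new end block $Z^*$ has at least three vertices and fewer edges than $H$, and induction applies.
If $Z$ is a cycle and $H\ne G_\sigma$, then $Z$ bounds a clean face without chords, and case (3) applies to $\sigma$.

Finally, let $Z$ be a cycle and $H=G_\sigma$.
Then $Z^*$ has two vertices.
The only cut vertex of the new state graph is the image of $Z$, so any block of $H/Z$ is an end block.
If it has at least three vertices, induction applies.
If it has two, then it and $Z^*$ are bipartite blocks of opposite types, and case (1) applies.
\end{proof}

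\section{Remarks}

We end by comparing Theorem~\ref{Thm} with earlier work and by describing its limits.

\subsection{}\label{credit}

Laminations with meridional cusps were constructed by Delman \cite{De} for two-bridge knots, and by Delman and Roberts \cite{DR1} for alternating knots.
The local smoothings in Step 2 of Lemma~\ref{main} are of the kind used in those papers and systematized by Wu \cite{Wu2}.
Cutting along a face disc to obtain a smaller alternating diagram is modelled on Gabai \cite{Ga2}.

Some special cases of the construction were known.
The closest one to condition (2) is that of a twisted band plumbed onto another surface.
Delman and Roberts \cite[Corollary 6.3]{DR2} treat a band with an even number, at least four, of half twists in a minimal genus Seifert surface.
Wu \cite{Wu2} has related results for twist tangles.

The fibered case of condition (1) is close to the construction from product discs in \cite{DR3}.
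For fibered hyperbolic knots whose monodromy is neither right-veering nor left-veering, Ni \cite{Ni} proved that exceptional slopes satisfy $|q|\le2$.
Santoro \cite{Sa} constructs taut foliations on all non-trivial surgeries under a different diagrammatic hypothesis, on twist regions.

The new ingredients here are the colored faces of arbitrary length inside an arbitrary homogeneously adequate state, and the reduction of the whole construction to finding one coherent segment.
They require no fibration, no orientability and no twisting.

\subsection{}\label{sharp}

The $(-2,3,7)$-pretzel knot is hyperbolic and has a toroidal surgery of slope $\pm37/2$, the sign depending on the chirality \cite{E}.
All crossings of its pretzel diagram have the same sign.
Its Seifert graph has two blocks, each with two vertices, one with ten edges and the other with two.
The first has clean faces, which have chords.
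The second has faces without chords, which are not clean.

Thus the blocks in (1) must have opposite types, the number three in (2) cannot be lowered, and neither requirement in (3) can be dropped.
Integral exceptional surgeries do occur under the hypotheses of the theorem, for example on the twist knots.

\subsection{}

Several cases remain open.
We do not know whether a hyperbolic positive knot with a non-integral exceptional surgery must be fibered.
We have not removed the hypothesis on parallel edges from Corollary~\ref{CorA}, nor the word ``bipartite'' from condition (1).

The laminations show that no non-trivial surgery on a knot of Theorem~\ref{Thm} is reducible or has finite fundamental group.
We do not classify the remaining integral exceptional surgeries, as \cite{IM} does for alternating knots.

\end{document}
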